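\documentclass[conference,10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,theorem}
\theorembodyfont{\rmfamily}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{example}{Example}
\newenvironment{pf}{\begin{trivlist}\item[\hspace{\labelsep}\bf Proof:]}{\hfill$\Box$\end{trivlist}}
\newcommand{\ar}[1]{\stackrel{#1}{\longrightarrow}}
\newcommand{\may}[1]{\stackrel{#1}{\dashrightarrow}}
\newcommand{\nar}[1]{\stackrel{#1}{\nrightarrow}}
\newcommand{\rec}[1]{\langle #1\rangle}
\newcommand{\eqB}{\equiv_B}
\newcommand{\leB}{\sqsubseteq_B}
\newcommand{\op}[1]{\mathsf{#1}}
\newcommand{\IN}{\mathbb{N}}
\title{The ntyft/ntyxt Format is Expressively Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rules in the ntyft/ntyxt format define operators that respect bisimilarity. In this paper I prove the converse. If an operator, given by rules of arbitrary shape, respects bisimilarity on all process graphs, then it can be defined up to bisimilarity by ntyft rules, using auxiliary operators. Positive specifications become tyft specifications. Over a finite set of actions, recursively enumerable specifications become finite ones, and a single finite language expresses them all. This yields converses to both the lean and the full congruence theorem for recursion.

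If congruence is assumed on closed terms only, the converse still holds for effective image-finite languages. In general it then fails, and it fails for every decidable congruence format.
\end{abstract}

\section{Introduction}

In structural operational semantics a language is given by a \emph{transition system specification} (TSS), a set of rules from which the transitions of its terms are derived. Compositional reasoning requires that bisimilarity be a congruence. A \emph{congruence format} is a syntactic condition on the rules that guarantees this.

The format of {\sc De Simone} \cite{dS85} was widened to the GSOS format by {\sc Bloom, Istrail \& Meyer} \cite{BIM95} and to the tyft/tyxt format by {\sc Groote \& Vaandrager} \cite{GV92}. Both lie within the ntyft/ntyxt format of {\sc Groote} \cite{Gr93,BG96}. {\sc Van Glabbeek} \cite{vG17} added recursion, proving a \emph{lean} congruence theorem for ntyft/ntyxt and a \emph{full} one for tyft/tyxt. For ordinary transition systems this remains the most general format in use \cite{vG25}.

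These theorems give sufficient conditions. The examples in \cite{GV92} show that the restrictions of the format cannot simply be dropped, but they do not tell whether any operator is lost by obeying them. An unrestricted rule can take its arguments apart, match the result of a transition against a pattern, and test two states for identity. A specification may use all of this internally and still define an operator that respects bisimilarity. Could a more liberal format capture operators that ntyft/ntyxt misses?

I show that it could not. Call an operator \emph{robust} if it still respects bisimilarity when arbitrary process graphs are offered as arguments. The results are as follows.
\begin{enumerate}
\item Every robust operator of any TSS can be defined by pure ntyft rules, and by pure tyft rules if the TSS is positive (Thm.~\ref{thm:complete}). The same holds with any coarser equivalence in place of bisimilarity. The construction adds operators, but no actions and no internal steps.
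\item If there are finitely many actions and the given rules are recursively enumerable, then finitely many ntyft rules suffice. One finite ntyft language serves for all such TSSs, and one finite tyft language for all positive ones (Thm.~\ref{thm:finite}).
\item For such a TSS, bisimilarity is robustly a lean congruence iff there is a correct translation into this ntyft language (Thm.~\ref{thm:lean}). For a positive TSS with finitary rules, bisimilarity is a full congruence in all tyft extensions iff the TSS is equivalent to a tyft TSS, recursion included (Thm.~\ref{thm:full}).
\item For complete, effective, image-finite languages, congruence on closed terms already implies definability by finitely many ntyft rules (Thm.~\ref{thm:closed}). Without image-finiteness, no decidable congruence format has this property (Thm.~\ref{thm:nogo}).
\end{enumerate}

The model for the second result is De Simone's theorem that one calculus expresses the operators of his format \cite{dS85}. There the operators to be expressed are delimited by the shape of their rules, whereas here they are delimited by the congruence property itself. The GSOS format has a semantic characterisation, due to {\sc Turi \& Plotkin} \cite{TP97} and {\sc Bartels} \cite{Ba04}, but it concerns natural transformations of one particular type. {\sc Klin \& Nachy{\l}a} \cite{KN14} argue, by an undecidability result, that no format recognises the specifications that induce general distributive laws. This does not conflict with my results, which rewrite a specification without deciding whether it is well behaved. Earlier rewritings, such as those of {\sc Fokkink \& van Glabbeek} \cite{FG96} and {\sc Rot \& Bonsangue} \cite{RB16}, start from rules that already meet a format. First-order definable operations that respect bisimilarity were studied by {\sc Hollenberg} \cite{Ho98}.

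My proof runs the given rules on tree unfoldings of the arguments, in which each transition is repeated infinitely often. Such unfoldings are familiar from the characterisation of the $\mu$-calculus by {\sc Janin \& Walukiewicz} \cite{JW96}. An ntyft rule cannot test two states for identity. In such an unfolding it need not: whenever it takes a transition of an argument, it may declare the result to be a state not seen before. The states seen so far are recorded in the name of an auxiliary operator. The rules of these operators are derived rules, in the spirit of the ruloids of \cite{BIM95,BFG04}. Adding process graphs to a TSS as constants follows \cite{vG19}, and robustness under extensions was studied for equations in \cite{MMR10}.

The question from \cite{vG17} whether full congruence extends to negative premises is not treated here.

\section{Transition system specifications and process graphs}

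I mostly follow the terminology of \cite{vG17}. The set $A$ of actions has at least two elements, called $0$ and $1$. Terms are built from variables and the operators of a signature. In a TSS \emph{with recursion} they may also contain constructs $\rec{X|S}$, where $S=\{Y=S_Y\mid Y\in V_S\}$ is a finite set of equations binding the variables in $V_S$, and $X\in V_S$. Terms are taken modulo renaming of bound variables. A TSS without recursion is \emph{first-order}.

A rule has a set of premises $t\ar{a}t'$ and $t\nar{a}$, and a positive conclusion, whose left-hand side is the \emph{source}. The literal $t\nar{a}$ \emph{denies} each $t\ar{a}t'$. A TSS is \emph{positive} if it has no negative premises, and \emph{finitary} if each rule has finitely many premises. It is \emph{effective} if it is finitary, its signature is recursive and its set of rules is recursively enumerable (r.e.). It is \emph{finite} if it is finitary with finitely many operators and rules. The union of TSSs with disjoint signatures is written $P\oplus P'$.

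A \emph{proof} is a well-founded tree of closed instances of rules. The negative literals in it are its \emph{hypotheses}.

\begin{definition}[\emph{Well-founded semantics} \cite{GRS91,vG17}]\label{df:wfs}
For a set $M$ of transitions, let $\Theta(M)$ be the set of transitions that have a proof whose hypotheses deny no member of $M$. For ordinals $\lambda$ put
\[ PT_\lambda=\Theta\Big(\bigcup_{\mu<\lambda}CT_\mu\Big),\qquad CT_\lambda=\Theta(PT_\lambda). \]
Members of $PT_\lambda$ are written $p\may{a}_\lambda q$, and members of $CT_\lambda$ are written $p\ar{a}_\lambda q$. A negative literal is \emph{possible at $\lambda$} if it denies no member of any $CT_\mu$ with $\mu<\lambda$. It is \emph{certain at $\lambda$} if it denies no member of $PT_\lambda$. The two sequences stabilise at the sets $CT\subseteq PT$ of \emph{certain} and \emph{possible} transitions. The TSS is \emph{complete} if $CT=PT$.
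\end{definition}
One has $PT=\Theta(CT)$ and $CT=\Theta(PT)$. So a TSS is complete as soon as each closed term with a possible $a$-transition has a certain $a$-transition.

\begin{definition}[\emph{Graphs and bisimilarity} \cite{LT88,vG17}]
A \emph{graph} is a set of states with a set of \emph{edges} $g\may{a}g'$. Some edges are \emph{certain}, written $g\ar{a}g'$, and the others are \emph{uncertain}. A graph is \emph{2-valued} if all its edges are certain. A \emph{process} is a state of a graph. A relation $\mathcal R$ between processes is a \emph{bisimulation} if $p\mathrel{\mathcal R}q$ implies:
\begin{itemize}
\item each $p\ar{a}p'$ is matched by some $q\ar{a}q'$ with $p'\mathrel{\mathcal R}q'$;
\item each $q\may{a}q'$ is matched by some $p\may{a}p'$ with $p'\mathrel{\mathcal R}q'$.
\end{itemize}
Write $p\leB q$ if a bisimulation relates $p$ to $q$, and $p\eqB q$ if $p\leB q\leB p$.
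\end{definition}
The closed terms of a TSS form a graph, with the possible transitions as edges. On 2-valued graphs both relations are ordinary strong bisimilarity.

A rule is \emph{pure ntyft} if its source is $f(x_0,\dots,x_{m-1})$, the right-hand sides of its positive premises are variables, all these variables are distinct, there are no others, and the dependence of each right-hand side on the variables of its left-hand side is well-founded. A positive such rule is \emph{pure tyft}. A \emph{pure (n)tyft TSS} is a first-order TSS of such rules. For first-order $P$, let $P^{r}$ be $P$ with recursion and with the rules
\[\frac{\rec{S_X|S}\ar{a}z}{\rec{X|S}\ar{a}z}\,,\]
where $\rec{t|S}$ is $t$ with $\rec{Y|S}$ substituted for each $Y\in V_S$.

A preorder is a \emph{lean precongruence} if every term is monotone in its free variables. An equivalence is a \emph{full congruence} if it is a congruence for the operators, and relates closed terms $\rec{X|S}$ and $\rec{X|S'}$ with $V_S=V_{S'}$ whenever it relates $S_Y[\rho]$ and $S'_Y[\rho]$ for all $Y\in V_S$ and all closed substitutions $\rho$.

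\begin{theorem}[{\cite[Thms.~2 and 3]{vG17}}]\label{thm:known}
Let $Q$ be a pure ntyft TSS.
\begin{enumerate}
\item[(a)] $\leB$ is a lean precongruence for $Q^r$. Operators of infinite arity are allowed here.
\item[(b)] If $Q$ is positive, $\eqB$ is a full congruence for $Q^r$. As noted with the proof in \cite{vG17}, the hypothesis on $S$ and $S'$ is needed only for the substitutions $Y\mapsto\rec{Y|S}$ and $Y\mapsto\rec{Y|S'}$.
\end{enumerate}
\end{theorem}

The \emph{source-dependent} variables of a rule \cite{FV98} form the least set that contains the free variables of the source, and contains those of $t'$ whenever it contains those of $t$ and $t\ar{a}t'$ is a premise. \emph{Throughout, all free variables of a rule are source-dependent and no source is a variable.} Any TSS can be put in this form by instantiating the offending variables in all possible ways. This preserves its transitions, its positivity and its effectiveness. The convention serves to fix how the rules act on new constants.

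\begin{definition}[\emph{Adding a graph}]
The TSS $P+G$ extends $P$ with the states of the graph $G$ as fresh constants, a fresh constant $\bot$, and the rules
\[ g\ar{a}g'\quad\mbox{for certain edges},\qquad
\frac{\bot\nar{0}}{g\ar{a}g'}\quad\mbox{for uncertain edges},\qquad
\frac{\bot\nar{0}}{\bot\ar{0}\bot}\,. \]
\end{definition}
By induction on $\lambda$, the literal $\bot\nar{0}$ is possible at every stage and certain at none. So at every stage the states of $G$ have exactly the certain and possible transitions that $G$ prescribes.

What follows can be read in two ways. In the \emph{3-valued reading} all graphs and TSSs are admitted. In the \emph{2-valued reading} all added graphs are 2-valued, $\bot$ is omitted, and the given TSS $P$ is assumed to be \emph{robustly complete}, meaning that each $P+G$ is complete. Positive TSSs are robustly complete. A statement that mentions no reading holds in both.

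\begin{lemma}\label{lem:basic}\mbox{}
\begin{enumerate}
\item[(a)] Extend a TSS with new syntax, and with rules whose sources all contain new syntax. Then the old closed terms keep their transitions, at every stage.
\item[(b)] Each state of $G$ in a proof of $p\ar{a}q$ from $P+G$ is reachable from a state occurring in $p$, along edges whose rules are used in that proof.
\item[(c)] Let $G'$ arise from $G$ by making some edges certain. Then $PT_\lambda$ of $P+G'$ is contained in that of $P+G$, and $CT_\lambda$ of $P+G$ in that of $P+G'$. Hence each closed term of $P+G$ is $\leB$ the same term of $P+G'$.
\end{enumerate}
\end{lemma}
\begin{pf}
Part (a) is the usual conservativity argument \cite{FV98}. By induction, a proof of a transition of an old term contains old terms only. Namely, the last rule is old, and its source variables receive old terms. If the left-hand side of a positive premise is old, then by induction so is the right-hand side. By source-dependency all variables receive old terms. Now apply induction on $\lambda$.

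Part (b) follows by the same induction on proofs, calling a term old if all states in it are reachable as described.

For (c) use induction on $\lambda$. A literal possible at $\lambda$ for $G'$ is so for $G$, and so is $\bot\nar{0}$. This gives the first inclusion. Hence a literal certain at $\lambda$ for $G$ is so for $G'$. A proof from certain hypotheses uses no uncertain edge, and this gives the second inclusion.
\end{pf}
I use (a) tacitly, for instance to pass from $Q^r$ to $Q$, or from two graphs to their disjoint union. It also shows that it is harmless that \cite{vG17} admits infinite recursive specifications.

\section{Congruence properties}

A \emph{semantic equivalence} is an equivalence $\sim$ on processes that contains $\eqB$. Relations are applied to tuples componentwise.

\begin{definition}[\emph{Robustness and expressibility}]
Let $t(\vec x)$ be a term of $P$, and $u(\vec x)$ a term of $Q$.
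\begin{itemize}
\item $t$ is \emph{robust for $\sim$} if $\vec p\sim\vec q$ implies $t(\vec p)\sim t(\vec q)$, for all closed terms $\vec p,\vec q$ of any $P+G$.
\item $u$ \emph{expresses $t$ up to $\sim$} if $\vec p\sim\vec q$ implies $t(\vec p)\sim u(\vec q)$, for all closed terms $\vec p$ of any $P+G$ and $\vec q$ of any $Q+H$.
\item For first-order $P$, the TSS $Q$ is a \emph{presentation of $P$ up to $\sim$} if it has all operators of $P$, and each closed term of $P$ is $\sim$-equivalent to the same term of $Q$.
\end{itemize}
An operator $f$ is identified with the term $f(\vec x)$. When $\sim$ is not mentioned, it is $\eqB$.
\end{definition}
If each operator of $P$ is expressed by its namesake in $Q$, then $Q$ is a presentation of $P$, by structural induction. A term that is expressed by any term at all is robust: given $\vec p\sim\vec q$, compare both $t(\vec p)$ and $t(\vec q)$ with $u(\vec g)$, where $\vec g$ are copies of $\vec p$ in a graph. The aim is to show that this necessary condition suffices for expressibility by ntyft rules.

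\begin{example}\label{ex:memory}
Consider the rules
\[\frac{x\ar{a}y}{f(x)\ar{a}g(x,y)}\qquad\frac{x\ar{a}y}{g(x,y)\ar{b}y}\,.\]
The operator $g$ tests whether its second argument is literally a successor of its first, and is not robust. Yet $f$ is robust, since it merely inserts a $b$ after an initial $a$.
\end{example}

\begin{example}\label{ex:parity}
Take a constant $o$, a unary operator $f$, and the rules
\[ f(o)\ar{a}o\qquad\frac{x\ar{a}y}{f(f(x))\ar{a}o}\,.\]
Then $f^n(o)$ has a transition iff $n$ is odd, so bisimilarity is a congruence on closed terms. But $f$ is not robust, as it distinguishes $o$ from a fresh state without edges. This positive TSS has no tyft/tyxt presentation. That format makes simulation a precongruence \cite{BFG04}, whereas here $f(o)$ simulates $o$ and $f(f(o))$ does not simulate $f(o)$.
\end{example}

Say that $u$ \emph{mimics} $t$ if for all states $\vec g$ of any graph there are states $\vec w\eqB\vec g$ of some graph with $u(\vec g)\eqB t(\vec w)$. This notion does not presuppose that $t$ is robust.

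\begin{lemma}\label{lem:mimic}
Let $Q$ be a pure ntyft TSS.
\begin{enumerate}
\item[(a)] In the 2-valued reading, suppose that each operator of $Q$, applied to states of a graph, is $\eqB$ to a state of a 2-valued graph. Then $Q$ is robustly complete.
\item[(b)] In the 2-valued reading assume that $Q$ is robustly complete. In either reading, if a term $u$ of $Q$ mimics $t$, and $t$ is robust for $\sim$, then $u$ expresses $t$ up to $\sim$.
\end{enumerate}
\end{lemma}
\begin{pf}
Each $Q+G$ is pure ntyft, so by Thm.~\ref{thm:known}(a) arguments may be replaced by bisimilar states of a graph.

(a) By structural induction, each closed term $q$ of $Q+G$ is $\eqB$ to a state $g$ of a 2-valued graph. If $q$ has a possible $a$-transition then so has $g$. That transition is certain, so $q$ has a certain one.

(b) Let $\vec p\sim\vec q$. Choose states $\vec g\eqB\vec q$, and then $\vec w$ as in the definition of mimicking. Then $\vec w\sim\vec p$, so $u(\vec q)\eqB u(\vec g)\eqB t(\vec w)\sim t(\vec p)$.
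\end{pf}

\section{A completeness result}

Fix a TSS $P$, with or without recursion. Let $\kappa$ be the least infinite regular cardinal such that each rule has fewer than $\kappa$ premises, and call a set \emph{small} if it has fewer than $\kappa$ elements. Every proof is small. For finitary $P$, small means finite.

\begin{definition}[\emph{Patterns}]
A \emph{pattern} is a graph whose set of states is an ordinal below $\kappa$. An \emph{extension} $\sigma'$ of a pattern $\sigma$ is a pattern obtained by adding new states and, for each new state $w$, exactly one new edge $v\may{b}w$, with $v<w$.
\end{definition}
In the 2-valued reading patterns are 2-valued. A \emph{valuation} of $\sigma$ in $G$ is any map $\rho$ from the states of $\sigma$ to those of $G$. It need not preserve edges.

\begin{definition}[\emph{Unfoldings}]
An \emph{unfolding} of $(\sigma,\rho)$ is a graph $\Gamma$ containing $\sigma$, with a map $\pi:\Gamma\to G$ extending $\rho$, such that:
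\begin{enumerate}
\item[U1.] The edges into states of $\sigma$ are those of $\sigma$. Every other state has exactly one incoming edge and is reachable from $\sigma$.
\item[U2.] For $w\in\Gamma$, $b\in A$ and $y\in G$, consider the $b$-edges from $w$ to states $w'\notin\sigma$ with $\pi(w')=y$. The number of certain ones is $\kappa$ if $\pi(w)\ar{b}y$, and $0$ otherwise. The number of uncertain ones is $\kappa$ if $\pi(w)\may{b}y$ and the reading is 3-valued, and $0$ otherwise.
\end{enumerate}
\end{definition}
Building the trees level by level shows that an unfolding exists, and is unique up to an isomorphism fixing $\sigma$. I denote it by $\sigma[\rho]$. If $\sigma$ has no edges, then $\pi$ and its converse are bisimulations, so $v\eqB\rho(v)$ for all $v\in\sigma$.

Let $\sigma'$ extend $\sigma$, and let the valuation $\rho'$ of $\sigma'$ extend $\rho$. Call $\rho'$ \emph{possible} if it maps each new edge to an edge of $G$, and \emph{certain} if it maps each new edge to a certain edge of $G$.

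\begin{lemma}\label{lem:homog}\mbox{}
\begin{enumerate}
\item[(a)] If $\rho'$ is certain, then $\sigma'[\rho']$ is an unfolding of $(\sigma,\rho)$. If $\rho'$ is possible, it becomes one after some of its edges are made uncertain.
\item[(b)] Let $K$ be a small set of states of $\sigma[\rho]$. After renaming states outside $\sigma$, one has $\sigma[\rho]=\sigma'[\rho']$ for an extension $\sigma'$ containing $K$ and a possible $\rho'$. If all of $K$ is reachable from $\sigma$ along certain edges, $\rho'$ can be taken certain.
\end{enumerate}
\end{lemma}
\begin{pf}
(a) Make uncertain those new edges of $\sigma'$ whose image is not certain. U1 holds for $\sigma$. Each new edge of $\sigma'$ now belongs to a class of edges of which U2 already provides $\kappa$ members. So counting it changes none of the numbers in U2.

(b) Close $K\setminus\sigma$ under predecessors outside $\sigma$. The result is small. Number its states, after those of $\sigma$, by increasing distance from $\sigma$. Together with $\sigma$ they induce an extension $\sigma'$. Let $\rho'$ be the restriction of $\pi$, which is possible by U2. U1 holds for $\sigma'$, and so does U2, since only a small set of edges ceases to be counted. Under the last assumption all new edges of $\sigma'$ are certain, by uniqueness of incoming edges. By U2 so are their images.
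\end{pf}

\begin{definition}[\emph{Flattening}]\label{df:flat}
The TSS $P^\flat$ has an operator $F_{\sigma,t}$ for each pattern $\sigma$ and closed term $t$ of $P+\sigma$, with one argument for each state of $\sigma$. For each extension $\sigma'$ of $\sigma$, and each proof of a transition $t\ar{a}t'$ from $P+\sigma'$, with set of hypotheses $N$, it has the rule
\begin{equation}\label{eq:flat}
\frac{\{x_v\ar{b}x_w\mid v\may{b}w\mbox{ a new edge of }\sigma'\}\quad
      \{F_{\sigma',u}(\vec x\,')\nar{c}\;\mid (u\nar{c})\in N\}}
     {F_{\sigma,t}(\vec x)\ar{a}F_{\sigma',t'}(\vec x\,')}\,.
\end{equation}
Here $\vec x=(x_v)_{v\in\sigma}$ and $\vec x\,'=(x_v)_{v\in\sigma'}$.
\end{definition}
These rules are pure ntyft. Their arities are finite if $P$ is finitary, and may be infinite otherwise. In Ex.~\ref{ex:memory}, the rule for $f$ creates a pattern with an $a$-edge. The test made by $g$ is then answered from this pattern, by a rule without premises.

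\begin{proposition}\label{pr:sim}
Let $\rho$ be a valuation of $\sigma$ in $G$. The term $F_{\sigma,t}(\rho)$ of $P^\flat+G$ is $\eqB$ to the term $t$ of $P+\sigma[\rho]$.
\end{proposition}
\begin{pf}
For a triple $\xi=(\sigma,t,\rho)$, denote these two processes by $F(\xi)$ and $T(\xi)$. Write $p\cong q$ if an isomorphism of the added graphs turns $p$ into $q$. Such an isomorphism preserves transitions at every stage. By induction on $\lambda$ I establish, for all $\xi$:
\begin{enumerate}
\item[1.] if $T(\xi)\may{a}_\lambda p$, then $F(\xi)\may{a}_\lambda F(\xi')$ for some $\xi'$ with $T(\xi')\cong p$;
\item[2.] if $F(\xi)\may{a}_\lambda q$, then $q=F(\xi')$ and $T(\xi)\may{a}_\lambda p$ for some $\xi'$ and $p\leB T(\xi')$;
\item[3.] if $T(\xi)\ar{a}_\lambda p$, then $F(\xi)\ar{a}_\lambda F(\xi')$ for some $\xi'$ with $T(\xi')\cong p$;
\item[4.] if $F(\xi)\ar{a}_\lambda q$, then $q=F(\xi')$ and $T(\xi)\ar{a}_\lambda p$ for some $\xi'$ and $p\cong T(\xi')$.
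\end{enumerate}
Assume all four claims for all $\mu<\lambda$.

\emph{Claim 1.} Take a proof of $t\ar{a}p$ from $P+\sigma[\rho]$ whose hypotheses $N$ are possible at $\lambda$. Apply Lemma~\ref{lem:homog}(b) to the set of states in this proof. After renaming, $\sigma[\rho]=\sigma'[\rho']$ with $\rho'$ possible, and all these states lie in $\sigma'$. By U1 the proof is one from $P+\sigma'$. So it yields a rule (\ref{eq:flat}), with $t'$ the renamed $p$. Instantiate this rule by $\rho'$. Its positive premises become edges of $G$. For $(u\nar{c})\in N$, the process $T(\sigma',u,\rho')$ has no transition $\ar{c}_\mu$ with $\mu<\lambda$. By Claim 4 for $\mu$, neither has $F(\sigma',u,\rho')$. So the negative premises are possible at $\lambda$, and $\xi'=(\sigma',t',\rho')$ is as required.

\emph{Claim 2.} The transition stems from an instance of a rule (\ref{eq:flat}). Transitions of states of $G$ are edges of $G$, so this instance is given by a possible $\rho'$, and $q=F(\xi')$ for $\xi'=(\sigma',t',\rho')$. For $(u\nar{c})\in N$, the process $F(\sigma',u,\rho')$ has no transition $\ar{c}_\mu$ with $\mu<\lambda$. By Claim 3 for $\mu$, neither has $T(\sigma',u,\rho')$. Hence the proof underlying the rule shows $t\may{a}_\lambda t'$ in $P+\sigma'[\rho']$. By Lemma~\ref{lem:homog}(a), the graph $\sigma'[\rho']$ arises from an unfolding $\Gamma$ of $(\sigma,\rho)$ by making edges certain. Let $p$ be the term $t'$ of $P+\Gamma$. Lemma~\ref{lem:basic}(c) gives $T(\xi)\may{a}_\lambda p$ and $p\leB T(\xi')$.

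\emph{Claim 3.} Proceed as for Claim 1, starting from a proof whose hypotheses are certain at $\lambda$. It uses no uncertain edge. So by Lemma~\ref{lem:basic}(b) its states are reachable from $\sigma$ along certain edges, and $\rho'$ can be taken certain. For $(u\nar{c})\in N$, the process $T(\sigma',u,\rho')$ has no transition $\may{c}_\lambda$. By Claim 2, neither has $F(\sigma',u,\rho')$. Thus all premises of the instance are certain at $\lambda$.

\emph{Claim 4.} Proceed as for Claim 2. Now $\rho'$ is certain, so $\sigma'[\rho']$ is itself an unfolding of $(\sigma,\rho)$. For $(u\nar{c})\in N$, the process $F(\sigma',u,\rho')$ has no transition $\may{c}_\lambda$. By Claim 1, neither has $T(\sigma',u,\rho')$. Hence $t\ar{a}_\lambda t'$ in $P+\sigma'[\rho']$.

Finally, take $\lambda$ so large that all approximations involved have stabilised. By Claims 4 and 1, the relation $\{(F(\xi),p)\mid p\cong T(\xi)\}$ is a bisimulation. By Claims 3 and 2 and the transitivity of $\leB$, so is $\{(p,F(\xi))\mid p\leB T(\xi)\}$.
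\end{pf}

\begin{theorem}\label{thm:complete}
For each term $t$ of $P$, the pure ntyft TSS $P^\flat$ has an operator $F_t$ that mimics $t$. For every semantic equivalence $\sim$,
\[ F_t\mbox{ expresses $t$ up to $\sim$}\quad\Longleftrightarrow\quad t\mbox{ is robust for }\sim. \]
If $P$ is finitary, so is $P^\flat$. In the 2-valued reading $P^\flat$ is robustly complete, and it is pure tyft if $P$ is positive.
\end{theorem}
\begin{pf}
For $t(x_0,\dots,x_{m-1})$, let $\sigma$ be the pattern with $m$ states and no edges, and put $F_t=F_{\sigma,t(0,\dots,m-1)}$. As $v\eqB\rho(v)$ in $\sigma[\rho]$, Prop.~\ref{pr:sim} says that $F_t$ mimics $t$. In the 2-valued reading each $P+\sigma[\rho]$ is complete, for any pattern $\sigma$, so $P^\flat$ is robustly complete by Prop.~\ref{pr:sim} and Lemma~\ref{lem:mimic}(a). Lemma~\ref{lem:mimic}(b) now gives the implication from right to left, and the other was noted before. The remaining statements are read off from (\ref{eq:flat}).
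\end{pf}
In particular, a first-order TSS whose operators are robust for $\sim$ has a pure ntyft presentation up to $\sim$. So the format loses no robust operator for trace, testing or weak bisimulation semantics either.

\section{A universal language}\label{sec:finite}

In this section $A$ is finite. The TSS $P^\flat$ is infinite even when $P$ is finite. I now replace it by a finite interpreter.

Call a TSS \emph{flat} if it is effective, has operators $F_n$ for $n\in\IN$, and each of its rules has the form
\begin{equation}\label{eq:flat2}
\frac{\{x_{v_w}\ar{b_w}x_w\mid m\le w<m'\}\quad\{F_k(x_0,\dots,x_{m'-1})\nar{c}\;\mid(k,c)\in N\}}
     {F_n(x_0,\dots,x_{m-1})\ar{a}F_{n'}(x_0,\dots,x_{m'-1})}
\end{equation}
with $m\le m'$ and $v_w<w$. If $P$ is effective, then patterns and proofs are finite and can be enumerated. So $P^\flat$ is flat, after numbering its operators.

The interpreter has data operators with the rules
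\[\op{zero}\ar{0}\op{zero}\qquad\op{suc}(x)\ar{1}x\qquad x{:}y\ar{0}x\qquad x{:}y\ar{1}y\,.\]
A process \emph{represents} $n$ if it has a path labelled $1^n0$. The numeral $\bar n=\op{suc}^n(\op{zero})$ represents $n$ only. The operator ``:'' associates to the right.

\begin{lemma}\label{lem:query}
For each r.e.\ relation $E\subseteq\IN^2$, finitely many pure tyft rules, all with conclusions labelled $0$, define a unary operator $E$ with the following property. The transitions of $E(p)$ are the $E(p)\ar{0}\bar k$ such that $p$ represents some $n$ with $(n,k)\in E$. Such a transition is certain iff one of the paths that yield it is.
\end{lemma}
\begin{pf}
Take a nondeterministic counter machine \cite{Mi67} that on input $n$ can halt with output $k$ iff $(n,k)\in E$. Let it begin by moving its input to another counter, by decrements followed by a zero test, and never use the input counter again. Give each control state $s$ an operator, with one argument for each counter. An increment, a decrement and a zero test of counter $i$, leading from $s$ to $s'$, become
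\[\frac{s'(\dots,\op{suc}(x_i),\dots)\ar{0}z}{s(\vec x)\ar{0}z}\qquad
\frac{x_i\ar{1}y\quad s'(\dots,y,\dots)\ar{0}z}{s(\vec x)\ar{0}z}\qquad
\frac{x_i\ar{0}y\quad s'(\vec x)\ar{0}z}{s(\vec x)\ar{0}z}\,.\]
The halting state has a $0$-transition to its output argument. One more rule gives $E(x)$ the $0$-transitions of $s_0(x,\op{zero},\dots,\op{zero})$, where $s_0$ is the initial state. The initial phase follows a path $1^n0$ from $p$, and all other counters hold numerals throughout.
\end{pf}
I call such an operator a \emph{query}.

\begin{proposition}\label{pr:interp}
From a flat TSS $R$ one can compute a finite pure ntyft TSS $I(R)$, with a binary operator $\op{run}$, such that for each $F_n$ and all states $\vec g$ of any graph $G$
\[\op{run}(\bar n,\;g_{m-1}{:}\cdots{:}g_0{:}\op{zero})\;\eqB\;F_n(g_0,\dots,g_{m-1}).\]
If $R$ is positive, $I(R)$ can be taken positive. In the 2-valued reading, $I(R)$ is robustly complete if $R$ is.
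\end{proposition}
\begin{pf}
Code rules and finite sequences by numbers. Use queries for the following relations, where $r$ is a rule of the form (\ref{eq:flat2}).
\begin{itemize}
\item $\op{rule}_a$ relates $n$ to the rules of $R$ for $F_n$ whose conclusion has label $a$.
\item $\op{target}$ relates $r$ to $n'$, and $\op{neg}_c$ relates $r$ to each $k$ with $(k,c)\in N$.
\item $\op{reads}$ relates $r$ to the sequence of pairs $(w-1-v_w,\,b_w)$, for $w=m,\dots,m'-1$.
\item $\op{empty}$ relates the empty sequence to $0$. A sequence with first element $(i,b)$ is related by $\op{head}_b$ to $i$, and by $\op{tail}$ to its remainder.
\end{itemize}
Besides the rules for data and queries, $I(R)$ has the following ones, for $a,b,c\in A$. All other italic letters in them are variables.
\[\frac{i\ar{0}j\quad\ell\ar{0}x}{\op{get}(i,\ell)\ar{0}x}\qquad
\frac{i\ar{1}j\quad\ell\ar{1}\ell'\quad\op{get}(j,\ell')\ar{0}x}{\op{get}(i,\ell)\ar{0}x}\qquad
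\frac{\op{empty}(e)\ar{0}z}{\op{ext}(e,\ell)\ar{0}\ell}\]
\[\frac{\op{head}_b(e)\ar{0}i\quad\op{get}(i,\ell)\ar{0}x\quad x\ar{b}y\quad\op{tail}(e)\ar{0}e'\quad\op{ext}(e',y{:}\ell)\ar{0}\ell'}{\op{ext}(e,\ell)\ar{0}\ell'}\]
\[\frac{\op{neg}_c(r)\ar{0}k\quad\op{run}(k,\ell)\ar{c}z}{\op{bad}(r,\ell)\ar{0}\op{zero}}\]
\[\frac{\op{rule}_a(n)\ar{0}r\quad\op{reads}(r)\ar{0}e\quad\op{ext}(e,\ell)\ar{0}\ell'\quad\op{bad}(r,\ell')\nar{0}\quad\op{target}(r)\ar{0}k}{\op{run}(n,\ell)\ar{a}\op{run}(k,\ell')}\]
If $R$ is positive, omit the negative premise. All rules are pure ntyft.

Let $D$ be the set of terms built from the states of $G$ by the data operators. It is closed under transitions, and these do not depend on the stage, so $D$ is a graph. Extend it to a graph $D^+$ with a state $\ell@i$ for each $\ell\in D$ and $i\in\IN$. This state has a $b$-edge to $y$ iff there is a path labelled $1^i0b$ from $\ell$ to $y$. The edge is certain iff some such path is.

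Say that $\ell\in D$ \emph{stores} the states $(g_0,\dots,g_{m-1})$ of $D^+$ if each $g_v$ has the same certain and possible transitions as $\ell@(m-1-v)$. Every $\ell$ stores a tuple of each length. If $\ell$ stores $\vec g$ and $y\in D$, then $y{:}\ell$ stores $(\vec g,y)$. In particular, the list in the proposition stores $\vec g$. Let $\mathcal B$ relate the term $\op{run}(\bar n,\ell)$ of $I(R)+G$ to the term $F_n(\vec g)$ of $R+D^+$ whenever $\ell$ stores $\vec g$.

Consider such a pair, a rule $r$ for $F_n$, and its sequence $e$ of reads. By induction on the length of $e$, the possible transitions of $\op{ext}(\bar e,\ell)$ lead exactly to the lists $\ell'=g_{m'-1}{:}\cdots{:}g_m{:}\ell$ for which $g_0,\dots,g_{m'-1}$ make the positive premises of $r$ possible. The same holds with ``certain'' for ``possible''. This $\ell'$ stores $g_0,\dots,g_{m'-1}$. Moreover, $\op{bad}(\bar r,\ell')$ has a transition in $PT_\lambda$ iff $\op{run}(\bar k,\ell')$ has a $c$-transition in $PT_\lambda$ for some $(k,c)\in N$, and likewise for $CT_\lambda$.

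It follows by induction on $\lambda$ that related terms match each other's transitions $\may{a}_\lambda$, and then each other's transitions $\ar{a}_\lambda$, with related targets. For the former the negative premises agree by the statement for $\ar{c}_\mu$ with $\mu<\lambda$. For the latter they agree by the statement for $\may{c}_\lambda$. So $\mathcal B$ and its converse are bisimulations.

For robust completeness I check the hypothesis of Lemma~\ref{lem:mimic}(a). Operators other than $\op{run}$ and $\op{bad}$, applied to states of $G$, have only certain transitions, leading into $D$. Let $d,\ell\in G$. Each $\op{run}(\bar n,\ell)$ is $\eqB$ to a term of the complete TSS $R+D^+$. The term $\op{run}(d,\ell)$ collects the transitions of $\op{run}(\bar n,\ell)$ for all $n$ represented by $d$, so it is $\eqB$ to a state that collects the transitions of these 2-valued terms. Finally, $\op{bad}(d,\ell)$ can only move to $\op{zero}$. If this move is possible it is certain, since any $\op{run}(\bar k,\ell)$ with a possible $c$-transition has a certain one.
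\end{pf}

\begin{theorem}\label{thm:finite}
Let $A$ be finite.
\begin{enumerate}
\item[(a)] From an effective TSS $P$ and finitely many of its terms one can compute a finite pure ntyft TSS with operators that mimic these terms. Each expresses its term up to every $\sim$ for which that term is robust. In the 2-valued reading this TSS is robustly complete, and can be taken pure tyft if $P$ is positive.
\item[(b)] There is a finite pure ntyft TSS $U$ such that, in the 3-valued reading, every term of every effective TSS that is robust for $\sim$ is expressed up to $\sim$ by a term of $U$. There is a finite pure tyft TSS $U^+$ that does the same for all positive effective TSSs, in the 2-valued reading.
\end{enumerate}
\end{theorem}
\begin{pf}
(a) By Thm.~\ref{thm:complete} and Prop.~\ref{pr:interp}, each given term is mimicked by a term $u(\vec x)$ of $I(P^\flat)$. Add a fresh operator $f$ for it, with for each $a$ the rule that infers $f(\vec x)\ar{a}z$ from $u(\vec x)\ar{a}z$. Then apply Lemma~\ref{lem:mimic}.

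(b) Fix a recursive signature with infinitely many operators of each arity, and enumerate the r.e.\ sets of rules of the form (\ref{eq:flat2}) over it. Their disjoint union $R$ is flat. Up to renaming and unused operators, every flat TSS is one of its summands. Put $U=I(R)$, and argue as in (a). For $U^+$ enumerate positive rules only.
\end{pf}

\section{Converses of the lean and full congruence results}

A translation that is \emph{correct} in the sense of \cite{vG12} maps each term to one that expresses it. There it is shown that such a translation can exist only if the equivalence is a lean congruence for the source language. With all processes as values, this turns out to be the only obstacle.

\begin{theorem}\label{thm:lean}
Let $A$ be finite, and let $P$ be any effective TSS, with or without recursion. In the 3-valued reading the following are equivalent.
\begin{enumerate}
\item[(i)] $\leB$ is a lean precongruence for every $P+G$.
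\item[(ii)] $\eqB$ is a lean congruence for every $P+G$.
\item[(iii)] Every term of $P$ is expressed by a term of $U$.
\end{enumerate}
\end{theorem}
\begin{pf}
Clearly (i) implies (ii). Statement (ii) says that every term is robust, so (iii) follows by Thm.~\ref{thm:finite}(b). Assume (iii), let $u$ express $t$, and let $\vec p\leB\vec q$. With states $\vec g\eqB\vec p$ and $\vec h\eqB\vec q$ of a graph, Thm.~\ref{thm:known}(a) gives $t(\vec p)\eqB u(\vec g)\leB u(\vec h)\eqB t(\vec q)$.
\end{pf}

This translation interprets recursive terms. One may ask instead for a presentation of the operators under which recursion, with its standard rule, keeps its meaning. Robustness of the operators is not enough for that.

\begin{example}\label{ex:henkin}
Fix an action $a$. Let $P$ have a constant $o$ and, for all $b\in A$, the rules
\[a.x\ar{a}x\qquad\frac{x\ar{b}y}{\op{id}(x)\ar{b}y}\qquad
\frac{x\ar{a}y\quad y\ar{b}z}{h(x)\ar{b}z}\qquad\frac{x\ar{a}h(x)}{h(x)\ar{a}o}\,.\]
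The transitions of $h(p)$ are exactly those of the $a$-successors of $p$. The last rule is no exception, for when it applies, $h(p)$ is such a successor. So all operators are robust, and they respect bisimilarity in $P^r$ as well. The terms $a.h(X)$ and $a.\op{id}(h(X))$ are bisimilar under every closed substitution. Yet
\[\rec{X|X{=}a.h(X)}\eqB a.a.o\qquad\mbox{and}\qquad\rec{X|X{=}a.\op{id}(h(X))}\eqB a.o\,.\]
By Thm.~\ref{thm:known}(b), no pure tyft presentation reproduces both equations.
\end{example}
What fails here is full congruence, and this is all that can go wrong.

\begin{theorem}\label{thm:full}
For a positive, finitary, first-order TSS $P$ the following are equivalent.
\begin{enumerate}
\item[(i)] Bisimilarity is a full congruence for $(P\oplus P')^r$, for every pure tyft TSS $P'$.
\item[(ii)] There is a pure tyft TSS $Q$, having all operators of $P$, such that for every pure tyft TSS $P'$ with fresh operators, each closed term of $(P\oplus P')^r$ is bisimilar to the same term of $(Q\oplus P')^r$.
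\end{enumerate}
If $A$ and the signature of $P$ are finite, and $P$ is effective, then $Q$ can be taken finite.
\end{theorem}
\begin{pf}
Assume (ii). Congruence for the operators is inherited from $(Q\oplus P')^r$. Let $S$ and $S'$ satisfy the hypothesis of full congruence in $(P\oplus P')^r$. The two substitutions named in Thm.~\ref{thm:known}(b) belong to this language. So for these two the hypothesis also holds in $(Q\oplus P')^r$. Hence $\rec{X|S}\eqB\rec{X|S'}$ holds there, and by (ii) also in $(P\oplus P')^r$.

Assume (i), and use the 2-valued reading. By Thm.~\ref{thm:complete} or Thm.~\ref{thm:finite}(a) there is a pure tyft TSS $\hat Q$ with fresh operators, among them an operator $\hat f$ mimicking $f$ for each operator $f$ of $P$. Given $P'$, put $M=(P\oplus P'\oplus\hat Q)^r$. By (i), bisimilarity is a full congruence for $M$, and remains one when a graph is added.

Let $\vec p$ be closed terms of $M$. Choose states $\vec g\eqB\vec p$ of a graph, and states $\vec w\eqB\vec g$ with $\hat f(\vec g)\eqB f(\vec w)$. Adding both graphs to $M$ gives
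\begin{equation}\label{eq:hat}
f(\vec p)\eqB f(\vec w)\eqB\hat f(\vec g)\eqB\hat f(\vec p).
\end{equation}
For a term $t$ of $(P\oplus P')^r$, obtain $\hat t$ by replacing each operator $f$ of $P$ by $\hat f$. I claim that $t[\rho]\eqB\hat t[\rho]$ for all closed substitutions $\rho$ of $M$, by structural induction on $t$. For variables this is trivial. For operators it follows from congruence and (\ref{eq:hat}). For $t=\rec{X|S}$, the right-hand sides of $S$ and $\hat S$ are bisimilar under all closed substitutions, by induction. So full congruence applies to $t[\rho]$ and $\hat t[\rho]$.

By Lemma~\ref{lem:basic}(a), a closed $t$ behaves in $M$ as in $(P\oplus P')^r$, and $\hat t$ as in $(\hat Q\oplus P')^r$. Let $Q$ be $\hat Q$ with each $\hat f$ renamed $f$.
\end{pf}

\section{Congruence on closed terms only}

In this section $A$ is finite, TSSs are first-order and the reading is 2-valued. I ask what remains when robustness is weakened to congruence on the closed terms of $P$ itself. By Ex.~\ref{ex:parity}, negative premises are then needed even for positive $P$.

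For ordinals $\gamma$, let $p\approx_\gamma q$ if for each $\beta<\gamma$ every transition of either process is matched by an equally labelled transition of the other, with $\approx_\beta$-related targets. These relations are equivalences containing $\eqB$. Say that a complete TSS has \emph{recursive rank} if ${\approx_\alpha}={\eqB}$ on its closed terms, for some recursive ordinal $\alpha$. For image-finite transition relations this holds with $\alpha=\omega$ \cite{HM85}.

\begin{theorem}\label{thm:closed}
Let $P$ be a complete effective TSS with a finite signature and recursive rank. Bisimilarity is a congruence for $P$ iff $P$ has a finite, complete, pure ntyft presentation.
\end{theorem}
Here $P$ need not be robustly complete. Any r.e.\ transition relation on terms is an effective TSS, consisting of axioms. So the theorem also covers semantics that are not given by rules at all.

\begin{pf}
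``If'' follows from Thm.~\ref{thm:known}(a). For ``only if'', fix a recursive well-order of type $\alpha+1$. Let $P^*$ consist of all closed instances of the rules of $P$, a fresh constant $o$, and new operators $d_\gamma$, $e_{\beta,a}$ and $f^*$ with the rules
\[\frac{x\ar{a}x'\quad e_{\beta,a}(x',y)\nar{0}}{d_\gamma(x,y)\ar{0}o}\qquad
\frac{x\ar{a}x'\quad e_{\beta,a}(x',y)\nar{0}}{d_\gamma(y,x)\ar{0}o}\qquad
\frac{y\ar{a}y'\quad d_\beta(x,y')\nar{0}}{e_{\beta,a}(x,y)\ar{0}o}\]
\[\frac{\{d_\alpha(x_i,r_i)\nar{0}\;\mid i<m\}\quad f(r_0,\dots,r_{m-1})\ar{a}z}{f^*(x_0,\dots,x_{m-1})\ar{a}z}\,.\]
Here $\beta<\gamma\le\alpha$, $a\in A$, $f$ is an operator of $P$, and the $r_i$ range over the closed terms of $P$. This TSS is effective.

It is also robustly complete. In $P^*+G$, no target of a transition contains a new operator. A term whose head is not a new operator is a closed term of $P$, is a state of $G$, or has no transitions. So its possible transitions are certain. For the other terms use induction, first on the nesting depth of new operators, and then on the head, ordered by $d_\beta<e_{\beta,a}<d_\gamma<f^*$ for $\beta<\gamma$. A possible transition is the conclusion of a rule instance with possible premises. These premises concern terms already dealt with, so they are certain. Hence so is the conclusion.

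By induction on $\gamma$, the term $d_\gamma(p,q)$ has a transition iff $p\not\approx_\gamma q$. So $f^*(\vec w)$ collects the transitions of all $f(\vec r)$ with $\vec r\approx_\alpha\vec w$. Suppose $\vec w\eqB\vec p$ for closed terms $\vec p$ of $P$. Then these $\vec r$ are exactly the $\vec r\eqB\vec p$. By congruence each such $f(\vec r)$ is bisimilar to $f(\vec p)$, which is one of them. Hence $f^*(\vec w)\eqB f(\vec p)$.

Thm.~\ref{thm:finite}(a) yields a finite, complete, pure ntyft TSS $Q$ with an operator mimicking each $f^*$. Call that operator $f$. Suppose, by structural induction, that the closed terms $\vec p$ of $P$ are bisimilar to the same terms of $Q$. By Thm.~\ref{thm:known}(a) and mimicking, the term $f(\vec p)$ of $Q$ is bisimilar to some $f^*(\vec w)$ with $\vec w\eqB\vec p$. So it is bisimilar to the term $f(\vec p)$ of $P$.
\end{pf}

The condition on the rank cannot be dropped, and no other format does better. In the next theorem the members of $\mathcal F$ need not be source-dependent.

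\begin{theorem}\label{thm:nogo}
Let $A$ have a third action $2$. Let $\mathcal F$ be an r.e.\ set of finite TSSs such that bisimilarity is a congruence for each complete member of $\mathcal F$. Then there is a finite positive TSS for which bisimilarity is a congruence, but which has no complete presentation in $\mathcal F$.
\end{theorem}
\begin{pf}
I use two standard facts \cite[Ch.~16]{Ro67}. There are universal $\Sigma^1_1$ relations. And for each $\Sigma^1_1$ relation $C$ there are uniformly recursive linear orders $L_{i,n}$ such that $C(i,n)$ holds iff $L_{i,n}$ is ill-founded.

Let $\mathcal K$ be the class of sets $\{i\mid\exists n.\;C(i,n)\wedge\neg C'(i,n)\}$ with $C$ and $C'$ in $\Sigma^1_1$. It has a universal set. So by diagonalisation some $K\in\mathcal K$ has its complement outside $\mathcal K$. Fix uniformly recursive linear orders such that $i\notin K$ iff
\begin{equation}\label{eq:imp}
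\mbox{for all $n$, if $L_{i,n}$ is ill-founded then so is $L'_{i,n}$.}
\end{equation}
I construct finite positive TSSs $P_i$, computably in $i$, such that bisimilarity is a congruence for $P_i$ iff (\ref{eq:imp}) holds.

Given a linear order $L$, add two points $l<r$ on top, and draw a $0$-edge from each point to every smaller one. Then $l\eqB r$ iff $L$ is ill-founded. Indeed, in a well-order bisimilar points have the same ordinal rank. In the other case, relate each point to itself, and relate any two points that start an infinite descending sequence. This is a bisimulation, because the points that start no such sequence lie below all that do.

Fix $i$. Code the disjoint union of these graphs, for all $L_{i,n}$ and $L'_{i,n}$, as an r.e.\ relation $\op{edge}$ on $\IN$. Let $l$, $r$, $l'$ and $r'$ map $n$ to the top points added to $L_{i,n}$ and $L'_{i,n}$. The TSS $P_i$ has $\op{zero}$, $\op{suc}$, queries for these five relations, and the rules
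\[\frac{\op{edge}(x)\ar{0}y}{\op{node}(x)\ar{0}\op{node}(y)}\qquad c(x)\ar{2}x\qquad d(x)\ar{2}x\]
\[\frac{l(x)\ar{0}y}{c(x)\ar{0}\op{node}(y)}\qquad
\frac{r(x)\ar{0}y}{d(x)\ar{0}\op{node}(y)}\qquad
\frac{l'(x)\ar{0}y}{f(c(x))\ar{0}\op{node}(y)}\qquad
\frac{r'(x)\ar{0}y}{f(d(x))\ar{0}\op{node}(y)}\,.\]
All operators other than $f$ respect bisimilarity. To see this, regard the closed terms with head $f$ as constants, with their transitions as axioms. This yields a pure tyft TSS with the same graph.

Only $\op{suc}$ has $1$-transitions, and it has no others. So each closed term represents at most one number, and bisimilar terms represent the same number, if any. Only terms with head $c$ or $d$ have $2$-transitions, and $f$ applied to any other term has no transitions. If two terms with head $c$ or $d$ are bisimilar, then so are their arguments. If moreover their heads agree, or their arguments represent no number, then $f$ gives them the same transitions.

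There remain the pairs $c(p)$, $d(q)$ with $p\eqB q$ representing some $n$, and such pairs exist for every $n$. Here $c(p)\eqB d(q)$ iff $L_{i,n}$ is ill-founded, and $f(c(p))\eqB f(d(q))$ iff $L'_{i,n}$ is. So bisimilarity is a congruence for $P_i$ iff $i\notin K$.

Suppose the theorem fails. A complete presentation in $\mathcal F$ forces congruence, so
\begin{equation}\label{eq:contra}
i\notin K\quad\Longleftrightarrow\quad\mbox{some $Q\in\mathcal F$ is complete and is a presentation of $P_i$.}
\end{equation}
For finite $Q$, the operator $\Theta$ of Def.~\ref{df:wfs} is antitone and arithmetical, uniformly in $Q$. The sets $CT$ and $PT$ are the least and greatest fixed points of $\Theta^2$. So $Q$ is complete iff all fixed points of $\Theta^2$ are equal, which is a $\Pi^1_1$ condition. A complete $Q$ with the operators of $P_i$ presents $P_i$ iff there exist a fixed point of $\Theta^2$, and a bisimulation between it and the r.e.\ transition relation of $P_i$, that relates each closed term of $P_i$ to itself. This is a $\Sigma^1_1$ condition, as is $Q\in\mathcal F$. So (\ref{eq:contra}) places the complement of $K$ in $\mathcal K$, a contradiction.
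\end{pf}

Thus robustness is what makes a complete format possible at all, and under that hypothesis ntyft is one. The rules of $P^\flat$ make free use of lookahead. I do not know which semantic conditions single out, among the robust operators, those that have a finite GSOS presentation.

\begin{thebibliography}{99}
\bibitem{Ba04} F. Bartels. \emph{On Generalised Coinduction and Probabilistic Specification Formats}. PhD thesis, Vrije Universiteit Amsterdam, 2004.
\bibitem{BFG04} B. Bloom, W.J. Fokkink \& R.J. van Glabbeek. Precongruence formats for decorated trace semantics. \emph{ACM Trans.\ Comput.\ Logic} 5(1), 2004.
\bibitem{BIM95} B. Bloom, S. Istrail \& A.R. Meyer. Bisimulation can't be traced. \emph{J. ACM} 42(1), 1995.
\bibitem{BG96} R.N. Bol \& J.F. Groote. The meaning of negative premises in transition system specifications. \emph{J. ACM} 43(5), 1996.
\bibitem{FG96} W.J. Fokkink \& R.J. van Glabbeek. Ntyft/ntyxt rules reduce to ntree rules. \emph{Inf.\ Comput.} 126(1), 1996.
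\bibitem{FV98} W.J. Fokkink \& C. Verhoef. A conservative look at operational semantics with variable binding. \emph{Inf.\ Comput.} 146(1), 1998.
\bibitem{GRS91} A. Van Gelder, K. Ross \& J.S. Schlipf. The well-founded semantics for general logic programs. \emph{J. ACM} 38(3), 1991.
\bibitem{vG12} R.J. van Glabbeek. Musings on encodings and expressiveness. EXPRESS/SOS 2012. arXiv:1208.2750.
\bibitem{vG17} R.J. van Glabbeek. Lean and full congruence formats for recursion. LICS 2017. arXiv:1704.03160.
\bibitem{vG19} R.J. van Glabbeek. On the meaning of transition system specifications. EXPRESS/SOS 2019. arXiv:1908.08635.
\bibitem{vG25} R.J. van Glabbeek. Unique solutions of guarded recursive equations. EXPRESS/SOS 2025. arXiv:2510.24206.
\bibitem{Gr93} J.F. Groote. Transition system specifications with negative premises. \emph{Theor.\ Comput.\ Sci.} 118(2), 1993.
\bibitem{GV92} J.F. Groote \& F.W. Vaandrager. Structured operational semantics and bisimulation as a congruence. \emph{Inf.\ Comput.} 100(2), 1992.
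\bibitem{HM85} M. Hennessy \& R. Milner. Algebraic laws for nondeterminism and concurrency. \emph{J. ACM} 32(1), 1985.
\bibitem{Ho98} M. Hollenberg. \emph{Logic and Bisimulation}. PhD thesis, Utrecht University, 1998.
\bibitem{JW96} D. Janin \& I. Walukiewicz. On the expressive completeness of the propositional mu-calculus with respect to monadic second order logic. CONCUR 1996.
\bibitem{KN14} B. Klin \& B. Nachy{\l}a. Distributive laws and decidable properties of SOS specifications. EXPRESS/SOS 2014. arXiv:1408.1458.
\bibitem{LT88} K.G. Larsen \& B. Thomsen. A modal process logic. LICS 1988.
\bibitem{Mi67} M.L. Minsky. \emph{Computation: Finite and Infinite Machines}. Prentice-Hall, 1967.
\bibitem{MMR10} P.D. Mosses, M.R. Mousavi \& M.A. Reniers. Robustness of equations under operational extensions. EXPRESS 2010. arXiv:1011.6435.
\bibitem{Ro67} H. Rogers, Jr. \emph{Theory of Recursive Functions and Effective Computability}. McGraw-Hill, 1967.
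\bibitem{RB16} J. Rot \& M. Bonsangue. Structural congruence for bialgebraic semantics. \emph{J. Log.\ Algebr.\ Methods Program.} 85, 2016.
\bibitem{dS85} R. de Simone. Higher-level synchronising devices in {\sc Meije}-SCCS. \emph{Theor.\ Comput.\ Sci.} 37, 1985.
\bibitem{TP97} D. Turi \& G.D. Plotkin. Towards a mathematical operational semantics. LICS 1997.
\end{thebibliography}
\end{document}
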